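\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Density estimates for vector minimizers]{The density estimate problem for vector minimizers with general wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{density estimates, Allen--Cahn systems, degenerate potentials, Liouville property, quasiminimizers}

\begin{abstract}
Using energy controlling local replacements, we show that the Caffarelli--C\'ordoba density estimate fails for vector minimizers of the Allen--Cahn energy with a suitable $C^\infty$ double-well potential, already for maps from the plane to itself. In contrast, it holds in all dimensions at every real analytic well, however degenerate. We also determine the exact range of exponents in which it holds for quasiminimizers, answering a question of Dipierro, Farina and Valdinoci.
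\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
This paper concerns maps $u:\Omega\subset\R^n\to\R^m$, $n\ge2$, which minimize
\begin{equation}\label{eqJ}
J(u,A)=\int_A e(u)\,dx,\qquad e(u)=|\nabla u|^p+W(u),\qquad 1<p<\infty,
\end{equation}
the main case being $p=2$. The potential has a well at a point $a$, in the sense that
\begin{equation}\label{eqW}
W\in C(\R^m),\quad W\ge0,\quad W(a)=0,\quad W(y)>0\ \text{ if }\ 0<|y-a|\le\delta,
\end{equation}
for some $\delta>0$. A bounded $u\in W^{1,p}_{loc}(\Omega,\R^m)$ is a \emph{$Q$-minimizer} if $J(u,A)\le QJ(v,A)$ for every open $A\Subset\Omega$ and every $v\in u+W^{1,p}_0(A,\R^m)$. It is a \emph{minimizer} if this holds with $Q=1$.

We say that \emph{the density estimate holds at $a$} for minimizers if the following is true. For every $M>0$ there is a $c_0>0$, and for all $\lambda,\mu>0$ there is an $R_0$, such that each minimizer in $B_R$ with $R\ge R_0$ and $|u-a|\le M$ satisfies
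\begin{equation}\label{eqD}
\big|\{|u-a|>\lambda\}\cap B_1\big|\ge\mu\quad\Longrightarrow\quad\big|\{|u-a|>\delta\}\cap B_R\big|\ge c_0R^n .
\end{equation}
For $Q$-minimizers the definition is the same, with constants that may depend on $Q$. The problem is to decide whether this estimate survives for systems when the well is degenerate.

\subsection{Motivation}
The $\Gamma$-convergence theory for
\begin{equation}\label{eqJeps}
\int_\Omega\Big\{\eps|\nabla u|^2+\frac1\eps W(u)\Big\}dx
\end{equation}
describes the limits of minimizers in $L^1$ (see \cite{modica,baldo}). The density estimate turns this into uniform convergence away from the interface. It also gives the lower bound $cR^{n-1}$ for the energy of nonconstant entire minimizers, and the Liouville property for potentials with one zero.

In one space dimension the shape of the wells plays no role. Sourdis \cite{sourdis} proved, with no nondegeneracy or monotonicity assumption, a \emph{stickiness property}: a minimizer that is very close to a well at two distant points stays close to it in between. It is natural to ask what remains of this for $n\ge2$. The question is delicate even for polynomials. For instance, near the origin the well
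\begin{equation}\label{eqex}
W(y_1,y_2)=(y_2-y_1^2)^2+y_1^{2k},\qquad k\ge3,
\end{equation}
is not comparable to any function that increases along rays. So the usual comparison maps, which change only $|u-a|$, can raise the potential by an unbounded factor.

\subsection{Known results}
For $m=1$, the density estimate is due to Caffarelli and C\'ordoba \cite{cc}. Suppose that $W$ is comparable to $|y-a|^\gamma$ near $a$. Scalar $Q$-minimizers were treated in \cite{fv} for $\gamma\le p$. Dipierro, Farina and Valdinoci \cite{dfv} treated $\gamma>p$ under the condition
\begin{equation}\label{eqDFV}
\frac{p\gamma}{\gamma-p}>n,
\end{equation}
and posed its sharpness as an open problem. For scalar minimizers, Savin and Zhang \cite{sz} removed (\ref{eqDFV}); see \cite{zhang} for rough coefficients.

For $m\ge2$, Alikakos and Fusco \cite{af} proved the estimate for wells of order $0<\gamma\le2$ (see also \cite{afs}). For wells that increase along rays they found a variational maximum principle \cite{afmax}. Under additional assumptions on $W$, Sourdis obtained the linear lower bound for the energy in the plane \cite{s2} and Liouville theorems \cite{s3}. For $n=2$ and nondegenerate wells, Bethuel \cite{bethuel} proved a clearing-out theorem for all solutions. To our knowledge, the density estimate was not known for wells such as (\ref{eqex}), and no minimizer violating it under (\ref{eqW}) was known.

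\subsection{The main results}
Our first theorem says that, for general wells, the answer is negative in the lowest dimensions.

\begin{thm}\label{thmA}
Let $p=n=m=2$, and let $g(R)\to\infty$ as $R\to\infty$. There exist a nonnegative $W\in C^\infty(\R^2)$, with exactly two zeros and constant outside a compact set, and a nonconstant, bounded, smooth minimizer $u:\R^2\to\R^2$, such that
\[
J(u,B_R)\le g(R)\log R\quad\text{for all large }R.
\]
Moreover, for one of the zeros $a$, every $\lambda>0$ and all large $R$,
\[
\big|\{|u-a|>\lambda\}\cap B_R\big|\le C_\lambda\, g(R)\log R .
\]
The same holds for a potential with exactly one zero.
\end{thm}

Adding independent variables gives counterexamples for every $n\ge2$. The wells in Theorem \ref{thmA} are infinitely flat. Our second theorem shows that the phenomenon cannot occur at a smooth well of finite order.

\begin{thm}\label{thmB}
Let $n\ge2$, $m\ge1$, $1<p<\infty$, and assume (\ref{eqW}). Suppose that, near $a$, either $W$ is real analytic, or $W$ is $C^\infty$ and $W(y)\ge c|y-a|^\gamma$ for some $c,\gamma>0$. Then the density estimate holds at $a$ for minimizers.
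\end{thm}

\begin{cor}\label{cor}
Suppose that $W$ has finitely many zeros, each as in Theorem \ref{thmB}.
\begin{itemize}
\item[(i)] Every nonconstant bounded minimizer in $\R^n$ satisfies $cR^{n-1}\le J(u,B_R)\le CR^{n-1}$ for large $R$, with $c,C>0$. If $W$ has only one zero, there is no such minimizer.
\item[(ii)] If $W\in C^1$, and uniformly bounded minimizers $u_\eps$ of (\ref{eqJeps}) converge to a zero of $W$ in $L^1_{loc}(\Omega)$ as $\eps\to0$, then they converge locally uniformly.
\end{itemize}
\end{cor}

Both parts fail for the potentials of Theorem \ref{thmA}; for (ii), consider $u(x/\eps)$. Afterwards we show that, for $Q$-minimizers, the exact range is (\ref{eqDFV}) together with its endpoint.

\subsection{Method of proof and outline of the paper}
We take from \cite{sourdis} the idea of giving up replacements that decrease the energy. One uses replacements that merely control it, and then a clearing-out argument turns the control into information on the values of the map.

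In Theorem \ref{thmB} this is done twice. A crude replacement gives stickiness at large scales. A finer one, which slides the values of $u$ towards $a$ along Valette's Lipschitz retraction \cite{valette}, reaches the unit scale.

In Theorem \ref{thmA} the same scheme drives the minimizer \emph{away} from the well. At each scale the map lives in a thin valley. A replacement bounds its energy by a logarithm, and this forces every vortex to split in such a way that it enters the next, larger valley. The cost of splitting is familiar from Ginzburg--Landau theory \cite{bbh,mrv}, and our use of it follows Shafrir's exclusion of entire minimizers of higher degree \cite{shafrir}.

Section \ref{secmain} contains the proofs of the above results. Section \ref{secQ} deals with quasiminimizers.

\section{Proofs of the main results}\label{secmain}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thmA}]
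We may assume that $g(R)\le R$. We construct a potential with one zero, and add the second at the end. The length of a curve $\gamma$ is denoted by $|\gamma|$.

\step{The valleys.}
Let $K_0=\{1\le|y|\le3\}$, $d_0=1/2$, $q_0=0$, $\Gamma_0=\partial[-2,2]^2$, and $\ell_j=8\cdot14^j$. Suppose that we have a smooth compact domain $K_{j-1}$, a polygonal Jordan curve $\Gamma_{j-1}$ of length $2\ell_{j-1}$ in its interior, and a point $q_{j-1}\notin K_{j-1}$ enclosed by $\Gamma_{j-1}$.

Take a disc of radius less than $1/j$, compactly contained in the interior of $K_{j-1}$, which meets $\Gamma_{j-1}$ in a diameter. Let $q_j$ be its center. Remove from $\Gamma_{j-1}$ the middle third of this diameter, and call the remaining arc $\alpha_2$. Thus $|\alpha_2|\le\ell_j/7$. Join the endpoints of $\alpha_2$ by two simple polygonal arcs $\alpha_0,\alpha_1$ of length $\ell_j$, one in each open half of the disc. Set
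\[
\Gamma_j=\alpha_0\cup\alpha_1,\qquad \Theta_j=\alpha_0\cup\alpha_1\cup\alpha_2 .
\]
The graph $\Theta_j$ has two vertices and three simple cycles. The cycle $\Gamma_j$ is long, has small diameter, and encloses $q_j$. The other two wind once around $q_{j-1}$.

Let $K_j$ be a thin closed regular neighborhood of $\Theta_j$ with smooth boundary. For $j\ge0$ write $U_j=\{\dist(\cdot,K_j)<d_j\}$. Here $d_j\in(0,1)$ is smaller than the width of a tubular neighborhood of $\partial K_j$, so that the nearest point projection $\Pi_j:\overline U_j\to K_j$ is Lipschitz. For $j\ge1$ we take $U_j$ so thin that it lies within distance $1/j$ of $\Theta_j$, that $\overline U_j\subset K_{j-1}\setminus\{q_j\}$, and that
\begin{equation}\label{eqthin}
\begin{gathered}
\text{every loop $\gamma$ in $U_j$ is freely homotopic in $U_j$}\\
\text{to a loop in $\Theta_j$ of length at most $\tfrac{11}{10}|\gamma|$.}
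\end{gathered}
\end{equation}
To obtain (\ref{eqthin}), cut $U_j$ by short perpendicular segments very close to the corners and vertices of $\Theta_j$. Collapse each piece containing such a point to that point. Project each remaining strip orthogonally to the corresponding side of $\Theta_j$, and stretch it, by a factor close to $1$, to cover that side.

The sets $K_j$ decrease and their diameters tend to $0$. Let $a$ be their common point.

\step{Splitting of loops.}
To each loop $\gamma$ in $U_j$, $j\ge1$, we attach a list of simple cycles of $\Theta_j$ whose concatenation is freely homotopic to $\gamma$. If $\gamma$ is contractible, the list is empty. Otherwise its class contains a closed edge path of $\Theta_j$ without backtracking, unique up to the starting point. By (\ref{eqthin}), this path has length $\ell\le\frac{11}{10}|\gamma|$. We cut it at its passages through one fixed vertex, and get $N\ge1$ simple cycles with lengths in $[\ell_j,2\ell_j]$. If $N=1$ and the cycle is $\Gamma_j$, we replace it by the two cycles $\alpha_0\cup\alpha_2$ and $\alpha_1\cup\alpha_2$, suitably oriented.

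Let $S(\gamma)$ be the sum of the squared lengths of the cycles in the list. It depends only on the class of $\gamma$. If $N\ge2$, each cycle has length at most $\frac23\ell$, so $S(\gamma)\le\frac23\ell^2$. In the case of $\Gamma_j$, we have $S(\gamma)\le2(\frac87\ell_j)^2\le\frac23\ell^2$ too. In all cases $S(\gamma)\le2\ell_j\ell$. Hence
\begin{equation}\label{eqS1}
S(\gamma)\le3\ell_j|\gamma|,
\end{equation}
\begin{equation}\label{eqS2}
S(\gamma)\le\tfrac56|\gamma|^2\quad\text{unless $\gamma$ has winding number $\pm1$ around $q_{j-1}$.}
\end{equation}

\step{The potential.}
Fix a smooth nondecreasing $\psi:\R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1/2,\infty)$. Then $\psi_j=\psi(\dist(\cdot,K_j)/d_j)$ is smooth and vanishes exactly on $K_j$. The numbers
\[
\lambda_j=16\ell_j^2,\qquad D_j=2\lambda_{j+1},\qquad A_j=5D_j^2/d_j^2
\]
are now fixed. Given radii $R_1<R_2<\cdots$, to be chosen, put
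\[
\eps_0=1,\quad \eps_j=\frac{A_j}{R_j^2}\ \ (j\ge1),\qquad W_j=\sum_{i=0}^j\eps_i\psi_i,\qquad W=\sum_{i=0}^\infty\eps_i\psi_i .
\]
We always require that
\begin{equation}\label{eqR1}
\eps_j\le\eps_{j-1}/2,\qquad \eps_j\|\psi_j\|_{C^j}\le2^{-j},\qquad j\ge1 .
\end{equation}
Then $W$ is $C^\infty$ and vanishes only at $a$. Also $W\le2$ and $0\le W-W_j\le2\eps_{j+1}$, and $|\nabla W|$ is bounded independently of the radii.

We write $J_j$ for the energy with potential $W_j$. All these potentials are constant on $\{|y|\ge4\}$. So projecting the values of a map onto $\overline B_4$ increases neither $J$ nor $J_j$.

Loops of bounded energy are confined to the valleys: if $t\ge R_j$, then
\begin{equation}\label{eqconf}
\int_{\mathbb S^1}\big\{|\gamma'|^2+t^2W(\gamma)\big\}\le D_j\quad\Longrightarrow\quad\gamma(\mathbb S^1)\subset U_j .
\end{equation}
Indeed, if $\gamma$ leaves $U_j$, the Cauchy--Schwarz inequality gives $\psi_j(\gamma)=1$ on an arc of length $d_j^2/(4D_j)$. The integral is then at least $A_jd_j^2/(4D_j)>D_j$.

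\step{Claim 1 (replacement).}
\emph{For each $j\ge1$ there is a $C_j$, independent of the radii, with the following property. If $t\ge1$, $\gamma\in W^{1,2}(\mathbb S^1,U_j)$ and $\int_{\mathbb S^1}\{|\gamma'|^2+t^2W_j(\gamma)\}\le D_j$, then $\gamma(\cdot/t)$ has an extension $w$ to $B_t$ with}
\begin{equation}\label{eqfill}
J_j(w,B_t)\le\frac{S(\gamma)}{2\pi}\log t+C_j .
\end{equation}

In $B_t\setminus B_{t/2}$ we interpolate linearly between $\gamma$ and $\Pi_j\gamma$. On $U_j$ we have $W_j=\eps_j\psi_j$, and this does not increase along the segment from $y$ to $\Pi_jy$. So the cost is bounded in terms of $j$.

The possible loops $\Pi_j\gamma$ form a precompact set in the uniform norm. Hence there is a finite family of Lipschitz loops in $K_j$ such that each $\Pi_j\gamma$ is within $d_j/2$ of a member $\beta$. In $B_{t/2}\setminus B_{t/4}$ we interpolate linearly between $\Pi_j\gamma$ and $\beta$, and compose with $\Pi_j$. The cost is again bounded.

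For each $\beta$ in the family, fix a Lipschitz map from $\overline B_1$ minus finitely many disjoint discs into $K_j$, equal to $\beta$ on $\partial B_1$, which runs at constant speed through the cycles in the list of $\beta$ on the small circles. It exists because $\beta$ is homotopic in $K_j$ to their concatenation. Rescaled to $B_{t/4}$, it has the same Dirichlet integral and no potential energy. Inside each small disc, extend it $0$-homogeneously down to radius $1$, if the radius is larger than $1$. Then extend it $1$-homogeneously to the center. A cycle of length $l$ costs at most $\frac{l^2}{2\pi}\log t$ plus a constant. This proves the claim.

\step{Claim 2 (a vortex reaches the previous valley).}
\emph{Let $j\ge1$, $R_1,\dots,R_j$ and $M_0$ be fixed. There is an $L\ge R_j$ with the following property. Suppose that $v:B_L\to\overline B_4$ satisfies $|\Delta v|\le M_0$, $v(0)=q_j$,
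\[
J_j(v,B_t)\le\lambda_{j+1}\log t\quad\text{for }R_j\le t\le L,
\]
and $J_j(v,B_L)\le J_j(w,B_L)+1/L$ for all $w\in v+W^{1,2}_0(B_L)$. Then $v$ takes the value $q_{j-1}$.}

\smallskip
If not, there are counterexamples $v_L$ with $L\to\infty$. A subsequence converges in $C^1_{loc}$ to a Lipschitz minimizer $z$ of $J_j$ in $\R^2$, with $z(0)=q_j$ and $J_j(z,B_t)\le\lambda_{j+1}\log t$ for $t\ge R_j$. Put
\[
D(t)=t\int_{\partial B_t}\big\{|\nabla z|^2+W_j(z)\big\}=t\frac{d}{dt}J_j(z,B_t).
\]
The energy bound gives $t_i\to\infty$ with $D(t_i)\le D_j$. Since $2\Delta z=\nabla W_j(z)$, Pohozaev's identity reads
\begin{equation}\label{eqPoh}
2\int_{B_t}W_j(z)=D(t)-2t\int_{\partial B_t}|\partial_rz|^2\le D(t).
\end{equation}
Thus $W_j(z)$ is integrable. As $z$ is Lipschitz, there is an $r_1>1$ such that $z(x)\in U_j$ for $|x|\ge r_1$. The loops $\gamma_t=z(t\,\cdot)$, $t\ge r_1$, are homotopic in $U_j$. Let $S$ be the common value of $S(\gamma_t)$. By minimality and Claim 1,
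\begin{equation}\label{equp}
J_j(z,B_{t_i})\le\frac{S}{2\pi}\log t_i+C_j .
\end{equation}

Since $W_j(q_j)>0$, (\ref{eqPoh}) also shows that $D(t)\ge c>0$ for $t\ge r_1$. If $\gamma_{r_1}$ had winding number zero around $q_{j-1}$, then (\ref{eqS2}) would give
\[
D(t)\ge\max\Big\{c,\frac{|\gamma_t|^2}{2\pi}\Big\}\ge\max\Big\{c,\frac65\cdot\frac S{2\pi}\Big\}>\frac S{2\pi},\qquad t\ge r_1 .
\]
Integration against $dt/t$ contradicts (\ref{equp}). So the winding number is not zero. The same is then true of $v_L|_{\partial B_{r_1}}$ for large $L$ in the subsequence, and $v_L$ takes the value $q_{j-1}$. This contradiction proves the claim.

\step{The choice of the radii.}
Fix $M_0$, independent of the radii, with $M_0\ge8+\sup|\nabla W|$. Let $L_j$ be the number given by Claim 2; it depends only on $R_1,\dots,R_j$. We choose the radii one after the other, so large that (\ref{eqR1}) holds and, for $j\ge1$,
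\begin{equation}\label{eqR2}
\log R_j\ge C_j+2\pi A_{j+1}+64\pi,\qquad g\ge\lambda_{j+1}\ \text{ on }[R_j,\infty),\qquad R_{j+1}\ge R_j^{196},
\end{equation}
\begin{equation}\label{eqR3}
\sqrt{R_{j+1}}\ge4(L_1+\dots+L_j),\qquad \pi L_j^2\Big(2\eps_{j+1}+\frac{64}{R_{j+1}}\Big)\le\frac1{L_j}.
\end{equation}
Two more lower bounds on each radius, which depend only on the valleys, appear in the next step.

\step{A penalized problem.}
Fix $k\ge1$ and let $R=R_{k+1}$. Let $\beta_k$ parametrize $\Gamma_k$ at constant speed, and set $v_*(x)=\min\{1,|x|\}\beta_k(x/|x|)$. Since $W\le2\eps_{k+1}$ on $\Gamma_k$,
\[
J(v_*,B_R)\le\frac{(2\ell_k)^2}{2\pi}\log R+C\ell_k^2+2\pi A_{k+1}\le\ell_k^2\log R,
\]
provided that $R_{k+1}$ is large. Let $v$ minimize
\[
J(v,B_R)+\frac1R\int_{B_R}|v-v_*|^2
\]
in $W^{1,2}(B_R,\R^2)$. The minimum is at most $\ell_k^2\log R$, and by projection we may take $|v|\le4$. The Euler--Lagrange equation gives $|\Delta v|\le M_0$, so $v\in C^1(B_R)$. Projecting competitors as well, we obtain
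\begin{equation}\label{eqalm}
J(v,B_t(x))\le J(w,B_t(x))+64\pi t^2/R
\end{equation}
whenever $B_t(x)\subset B_R$ and $w=v$ on $\partial B_t(x)$.

The penalization keeps a vortex away from the boundary. Indeed, with $\zeta=v-v_*$, there is an $s\in[R/4,R/2]$ such that
\[
\int_{\partial B_s}\big\{|\nabla\zeta|^2+R^{-1}|\zeta|^2\big\}\le20\ell_k^2R^{-1}\log R .
\]
Hence
\[
\max_{\partial B_s}|\zeta|^2\le\frac1{2\pi s}\int_{\partial B_s}|\zeta|^2+2\int_{\partial B_s}|\zeta||\nabla\zeta|\le C\ell_k^2R^{-1/2}\log R .
\]
If $R_{k+1}$ is large, this is less than $\dist(q_k,\Gamma_k)^2$. Then $v|_{\partial B_s}$ winds once around $q_k$, and
\begin{equation}\label{eqstart}
v(x_k)=q_k\quad\text{for some }x_k\in B_{R/2}.
\end{equation}

\step{Claim 3 (energy control at all scales).}
\emph{If $x\in B_{3R/4}$, $1\le j\le k$ and $R_j\le t\le\min\{R_{j+1},\sqrt R\}$, then}
\begin{equation}\label{eqall}
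J(v,B_t(x))\le\lambda_{j+1}\log t .
\end{equation}

Write $\tau=\log t$, $\tau_j=\log R_j$, $f(\tau)=J(v,B_t(x))$ and $h=f/\tau$. We first show that, in the stated range of $t$,
\begin{equation}\label{eqode}
\lambda_j\le h(\tau)\le\lambda_{j+1}\quad\Longrightarrow\quad f'(\tau)>2h(\tau).
\end{equation}
Otherwise, the loop $\gamma=v(x+t\,\cdot)$ satisfies
\[
\int_{\mathbb S^1}\big\{|\gamma'|^2+t^2W(\gamma)\big\}\le f'(\tau)\le2h\le D_j .
\]
So it lies in $U_j$, by (\ref{eqconf}). By (\ref{eqS1}) and $h\ge16\ell_j^2$, we have $S(\gamma)/2\pi\le2\ell_j\sqrt{2h}\le h/\sqrt2$. We insert the map of Claim 1 in (\ref{eqalm}), and use $W-W_j\le2\eps_{j+1}$ and (\ref{eqR2}). This gives
\[
h\tau\le\frac{h\tau}{\sqrt2}+C_j+2\pi A_{j+1}+64\pi\le\Big(\frac h{\sqrt2}+1\Big)\tau,
\]
which is false because $h\ge16$. So (\ref{eqode}) holds.

The conclusion of (\ref{eqode}) says that $(h/\tau)'>0$, and in particular $h'>0$. Thus, as $\tau$ decreases through the $j$-th range, $h$ cannot cross $\lambda_j$ or $\lambda_{j+1}$ upwards. At $t=\sqrt R$ we have $h\le2\ell_k^2\le\lambda_k$, so $h\le\lambda_k$ in the $k$-th range.

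Now let $j<k$, and suppose that $h(\tau_{j+1})\le\lambda_{j+1}$. Then $h\le\lambda_{j+1}$ on $[\tau_j,\tau_{j+1}]$. If $h(\tau_j)>\lambda_j$, then $h>\lambda_j$ on the whole interval. Hence $h/\tau$ increases there, and $h(\tau_j)\le\lambda_{j+1}/196=\lambda_j$, a contradiction. So $h(\tau_j)\le\lambda_j$, and the claim follows by downward induction.

\step{Conclusion.}
Starting from (\ref{eqstart}), we apply Claim 2 to $v(x_j+\cdot)$ for $j=k,k-1,\dots,1$. Its hypotheses follow from (\ref{eqR3}), (\ref{eqalm}) and (\ref{eqall}). Each application gives a point $x_{j-1}$ with $v(x_{j-1})=q_{j-1}$ and $|x_{j-1}-x_j|\le L_j$. By (\ref{eqR3}), all these points stay in $B_{3R/4}$.

Now let $k\to\infty$. A subsequence of the maps $v(x_0+\cdot)$ converges in $C^1_{loc}(\R^2)$ to a map $u$ with $|u|\le4$ and $u(0)=q_0$. By (\ref{eqalm}) the penalization disappears, so $u$ is a minimizer, and hence smooth. By (\ref{eqall}) and (\ref{eqR2}),
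\begin{equation}\label{eqfinal}
J(u,B_t)\le\lambda_{j+1}\log t\le g(t)\log t,\qquad R_j\le t\le R_{j+1},\ \ j\ge1 .
\end{equation}
Since $W(q_0)>0$ and $g(t)\le t$, the map $u$ is not constant. The bound on the measure follows because $W$ has a positive minimum on $\{|y-a|\ge\lambda\}$.

Finally, let $F(y_1,y_2)=(5-|y_1-5|,y_2)$. The potential $W\circ F$ is smooth, because $W$ is constant near the line $y_1=5$, and it has exactly two zeros. The energy of any $w$ for this potential equals $J(F(w),\cdot)$, and $F(u)=u$. So $u$ is a minimizer for $W\circ F$ as well.
\end{proof}

\begin{rem}
By (\ref{eqfinal}) and (\ref{eqconf}), for each $j\ge1$ there is a $t\in[R_j,R_{j+1}]$ with $u(\partial B_t)\subset U_j$. Thus $u\to a$ uniformly along a sequence of circles, although $u(0)\ne a$. So the stickiness property of \cite{sourdis} has no planar analogue for general wells.
\end{rem}

\begin{rem}
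By Pohozaev's identity, the energy of a nonconstant planar solution is at least $c\log R$ when the zeros of $W$ are isolated. Hence the growth in Theorem \ref{thmA} is optimal up to the arbitrarily slow factor $g$. Two components are needed, since for $m=1$ Modica's monotonicity formula \cite{modica2} gives at least linear growth.
\end{rem}

\subsection{Wells of finite order}
We will use hole filling, combined with \cite[Lemma 1.1]{gg}, in the following form. If $f\ge0$ is bounded on $[r,2r]$, then
\begin{equation}\label{eqGG}
f(s)\le C_1\big(f(t)-f(s)\big)+\frac{A}{(t-s)^p}\ \ \text{ for }r\le s<t\le2r\quad\Longrightarrow\quad f(r)\le\frac{CA}{r^p},
\end{equation}
where $C$ depends only on $p$ and $C_1$.

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $a=0$ and $M\ge\delta$. For later use, $u$ is only assumed to be a $Q$-minimizer in $B_R$, with $|u|\le M$, until the last step. Constants may depend on $n,m,p,W,\delta,M,Q$, but not on $u$ or $R$. Set
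\[
E(s)=J(u,B_s),\qquad V(s)=\big|\{|u|>\delta\}\cap B_s\big|,\qquad G=E+V .
\]

\step{Claim 1 (contraction of the well).}
\emph{There are $L>0$ and $H:[0,1]\times\overline B_M\to\R^m$ such that}
\begin{equation}\label{eqH}
\begin{gathered}
H(0,y)=0,\qquad H(1,y)=y,\qquad W(H(s,y))\le LW(y)\ \text{ if }|y|\le\delta,\\
|H(s,y)-H(s',y')|\le L\big(|y-y'|+|y||s-s'|\big).
\end{gathered}
\end{equation}

There is a real analytic $P$ with $W/2\le P\le2W$ on a small ball $\overline B_{\delta_1}$, $\delta_1\le\delta$. Indeed, take $W$ itself in the first case, and a Taylor polynomial of degree larger than $\gamma$ in the second.

We use Valette's Lipschitz conic structure theorem \cite{valette} (see also \cite{vv}), which states the following. Let $X$ be a subanalytic subset of a Euclidean space, with $0\in X$. For small $\rho$ there is a Lipschitz homeomorphism $\Phi$ from the cone over $X\cap\partial B_\rho$ with vertex $0$ onto $X\cap\overline B_\rho$, preserving the distance to $0$, such that
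\[
r_s(\xi)=\Phi\big(s\Phi^{-1}(\xi)\big)
\]
is Lipschitz in $(s,\xi)\in[0,1]\times(X\cap\overline B_\rho)$. Note that $|r_s(\xi)|=s|\xi|$ and $|r_s(\xi)-r_{s'}(\xi)|\le C|\xi||s-s'|$.

We apply this to
\[
X=\{(y,0):|y|\le\delta_1\}\cup\{(y,P(y)):|y|\le\delta_1\}\subset\R^{m+1}.
\]
The two sheets are closed and meet only at the origin. For $\xi\ne0$ the path $r_s(\xi)$, $0<s\le1$, avoids the origin, so it stays in one sheet. For small $|y|$ we may therefore write
\[
r_s(y,P(y))=\big(H_0(s,y),P(H_0(s,y))\big),
\]
while the last coordinate of $r_s(y,0)$ is zero. Comparing last coordinates, we find
\[
P(H_0(s,y))\le|r_s(y,P(y))-r_s(y,0)|\le CP(y).
\]
Thus $H_0$ satisfies (\ref{eqH}) near $y=0$. Take $H=\chi(y)H_0+(1-\chi(y))sy$, where $\chi$ is a cutoff with small support, equal to $1$ near $0$. Where $\chi\ne1$ and $|y|\le\delta$, the potential is bounded below by a positive constant, so (\ref{eqH}) holds. (Bounds of this type for subanalytic functions along retractions appear in \cite{valette2}.)

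\step{Claim 2 (stickiness).}
\emph{Under (\ref{eqW}) alone, there are $c_0>0$ and $r_0\ge4$ such that, if}
\begin{equation}\label{eqsmall}
R\ge8r_0\quad\text{and}\quad V(R)\le c_0R^n,
\end{equation}
\emph{then}
\begin{equation}\label{eqstick}
V(s)\le CE(s+2r_0)\quad\text{for }0<s\le R/4 .
\end{equation}

The iteration below is a vector counterpart of \cite[Thm. 1.1]{sz}. Let $\omega(t)=t^p+\max_{|y|\le t}W(y)$. Let $B_t(x)\Subset B_R$ and $0<t-s\le1$. Compare $u$ with $\eta u$, where the cutoff $\eta$ vanishes on $B_s(x)$ and equals $1$ near $\partial B_t(x)$. We obtain
\begin{equation}\label{eqsurg}
J(u,B_s(x))\le C\int_{B_t(x)\setminus B_s(x)}\Big\{|\nabla u|^p+\frac{\omega(|u|)}{(t-s)^p}\Big\}.
\end{equation}
By (\ref{eqGG}), $J(u,B_1(x))\le C$ whenever $B_2(x)\Subset B_R$. Using this in (\ref{eqsurg}) with $t=s+1$, we get
\begin{equation}\label{equpper}
J(u,B_r(x))\le Cr^{n-1}\qquad\text{if }r\ge4\text{ and }B_{2r}(x)\subset B_R .
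\end{equation}

For such $x$ and $r$, let $\nu(x,r)=r^{-n}|\{|u|>\delta\}\cap B_r(x)|$. For every $\theta\in(0,\delta)$,
\begin{equation}\label{eqomega}
\omega(|u|)\le\omega(\theta)+C_\theta W(u)+C\mathbf 1_{\{|u|>\delta\}} .
\end{equation}
We average (\ref{eqsurg}), with $t=s+1$, over $s\in[r/2,r-1]$. By (\ref{equpper}) and (\ref{eqomega}),
\begin{equation}\label{eqavg}
J(u,B_{r/2}(x))\le C\big(\nu(x,r)+\sigma(r)\big)r^{n-1},\qquad\sigma(r)=\inf_\theta\Big\{\omega(\theta)+\frac{1+C_\theta}r\Big\}.
\end{equation}
The function $\sigma$ decreases to $0$ as $r\to\infty$.

Let $\phi=\min\{(|u|-\delta/2)_+,\delta/2\}$. Since $W$ has a positive minimum on $\{\delta/2\le|y|\le\delta\}$, Young's inequality gives, as in \cite{modica},
\begin{equation}\label{eqphi}
|\nabla\phi|\le Ce(u).
\end{equation}
For the same reason, $|\{\phi>0\}\cap B_r(x)|\le\nu(x,r)r^n+Cr^{n-1}$. So, if $\nu(x,r)\le\nu_0$ and $r\ge r_0$, with $\nu_0$ small and $r_0$ large, then $\phi$ vanishes on at least half of $B_{r/2}(x)$. In that case the Sobolev--Poincar\'e inequality, (\ref{eqphi}) and (\ref{eqavg}) yield
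\[
\nu(x,r/2)\le C_2\big(\nu_0+\sigma(r_0)\big)^{\frac n{n-1}},
\]
with $C_2$ independent of $\nu_0$ and $r_0$. We decrease $\nu_0$ so that $C_2(2\nu_0)^{n/(n-1)}\le\nu_0$, and increase $r_0$ so that $\sigma(r_0)\le\nu_0$. Then $\nu(x,r)\le\nu_0$ implies $\nu(x,r/2)\le\nu_0$ as long as $r\ge r_0$.

Let $c_0=4^{-n}\nu_0$. By (\ref{eqsmall}), $\nu(x,R/4)\le\nu_0$ for all $x\in B_{R/2}$. Halving repeatedly, we find an $l\in[r_0/2,r_0)$ such that $\phi$ vanishes on at least half of $B_l(x)$ for all these $x$. By Poincar\'e's inequality and (\ref{eqphi}),
\[
\big|\{|u|>\delta\}\cap B_l(x)\big|\le CJ(u,B_l(x)).
\]
Integration over $x\in B_{s+l}$ gives (\ref{eqstick}).

\step{Claim 3 (energy control).}
\emph{Assume (\ref{eqH}) and (\ref{eqsmall}). If $0<s<t\le R/4$ and $t-s\ge4r_0$, then}
\begin{equation}\label{eqann}
G(s)\le C\big(G(t)-G(s)\big)+\frac C{(t-s)^p}\int_{B_t\setminus B_s}|u|^p .
\end{equation}
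\emph{Moreover,}
\begin{equation}\label{eqcacc}
G(r)\le\frac C{r^p}\int_{B_{2r}}|u|^p\qquad\text{for }0<r\le R/8 .
\end{equation}

Let $s'=s+2r_0$. Take a cutoff $\eta$ which vanishes on $B_{s'}$, equals $1$ near $\partial B_t$, and has $|\nabla\eta|\le4/(t-s)$. The map $w=H(\eta,u)$ vanishes on $B_{s'}$ and equals $u$ near $\partial B_t$. By (\ref{eqH}),
\[
e(w)\le C\big(e(u)+\mathbf 1_{\{|u|>\delta\}}+|u|^p|\nabla\eta|^p\big).
\]
By (\ref{eqstick}) and $Q$-minimality, $G(s)\le CE(s')\le CJ(w,B_t)$. This proves (\ref{eqann}).

If $t-s<4r_0$, we use the same map with $s'=s$ to bound $E(s)$, and note that
\[
V(s)\le\delta^{-p}\int_{B_t}|u|^p\le C(t-s)^{-p}\int_{B_t}|u|^p .
\]
So (\ref{eqann}) holds for all $s<t\le R/4$ if the integral is taken over $B_t$. Now (\ref{eqcacc}) follows from (\ref{eqGG}).

\step{Clearing out.}
Assume (\ref{eqsmall}). Since $|\{|u|>\lambda\}\cap B_1|\le C_\lambda G(1)$, it suffices to prove that
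\begin{equation}\label{eqgoal}
G(1)\to0\quad\text{as }R\to\infty,\ \text{ uniformly in }u.
\end{equation}
By (\ref{eqstick}) and (\ref{equpper}), $G(R/4)\le CR^{n-1}$. Hence
\[
\int_{B_{R/4}}|u|^p\le C\theta^pR^n+C_\theta R^{n-1}
\]
for every $\theta\in(0,\delta)$, and (\ref{eqcacc}) gives
\begin{equation}\label{eqo}
G(R/8)\le o(1)R^{n-p},
\end{equation}
uniformly in $u$. If $p\ge n$, this proves (\ref{eqgoal}).

If $p<n$, we now use that $Q=1$. For almost every $r$, comparison with $u(rx/|x|)$ in $B_r$ gives $E(r)\le\frac r{n-p}E'(r)$. This is the classical monotonicity of $r^{p-n}E(r)$. Together with (\ref{eqstick}) and (\ref{eqo}), it gives
\[
G(1)\le CE(1+2r_0)\le CR^{p-n}E(R/8)=o(1),
\]
which is (\ref{eqgoal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The upper bound is (\ref{equpper}). Let $a_1,\dots,a_N$ be the zeros, with a common $\delta$. As $u$ is not constant, Theorem \ref{thmB}, applied around suitable centers, gives $|\{|u-a_i|>\delta\}\cap B_R|\ge cR^n$ for every $i$ and all large $R$. By the upper bound, the part of $B_R$ where $u$ is at distance more than $\delta/2$ from all the zeros has measure $O(R^{n-1})$. If $N=1$, this is a contradiction. In general it shows that $|\{|u-a_i|\le\delta/2\}\cap B_R|\ge cR^n$ for some $i=i(R)$. Poincar\'e's inequality for the function $\phi$ centered at this $a_i$, with (\ref{eqphi}), gives the lower bound.

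(ii) Let $a$ be the limit. Suppose that $|u_\eps(x_\eps)-a|\ge2\lambda>0$ along a sequence, with the balls $B_r(x_\eps)$ in a fixed compact subset of $\Omega$. The maps $u_\eps(x_\eps+\eps\,\cdot)$ are bounded and have bounded Laplacians, so they are uniformly Lipschitz in $B_1$. Then (\ref{eqD}), with $R=r/\eps$, gives $|\{|u_\eps-a|>\delta\}\cap B_r(x_\eps)|\ge c_0r^n$. This contradicts the convergence in $L^1_{loc}$.
\end{proof}

\begin{rem}\label{remH}
The assumptions of Theorem \ref{thmB} beyond (\ref{eqW}) were used only to obtain (\ref{eqH}). That property passes to any potential comparable to $W$ near $a$. It also holds, with $H(s,y)=sy$, if $W$ is nondecreasing along rays near $a$. The theorem therefore covers these potentials too. We do not claim that (\ref{eqH}) is necessary.
\end{rem}

\section{Further results for quasiminimizers}\label{secQ}
For $p<n$, let $p^*=np/(n-p)$. If $\gamma>p$, condition (\ref{eqDFV}) means that $p\ge n$ or $\gamma<p^*$. The two theorems below show that, for a well comparable to $|y-a|^\gamma$, the range of validity of the density estimate for quasiminimizers is exactly $(n-p)\gamma\le np$.

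\subsection{The critical and subcritical wells}

\begin{thm}\label{thmC}
Let $m\ge1$, and let $W$ be as in Theorem \ref{thmB} or Remark \ref{remH}. If $p<n$, assume also that $W(y)\ge c|y-a|^{p^*}$ near $a$, for some $c>0$. Then the density estimate holds at $a$ for $Q$-minimizers, for every $Q\ge1$.
\end{thm}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thmB}, assume (\ref{eqsmall}), and prove (\ref{eqgoal}). The case $p\ge n$ was settled by (\ref{eqo}).

Let $p<n$ and $\kappa=p/p^*<1$. We have $|u|^{p^*}\le C(W(u)+\mathbf 1_{\{|u|>\delta\}})$. So (\ref{eqcacc}) and H\"older's inequality give
\[
G(r)\le CG(2r)^\kappa,\qquad r\le R/8 .
\]
Iterating from $G(R/4)\le CR^{n-1}$, we get $G(2^{-k}R/4)\le CR^{(n-1)\kappa^k}$, with $C$ independent of $k$. For the largest $k$ with $2^{-k}R/4\ge\sqrt R$, we have $\kappa^k\log R\to0$ as $R\to\infty$. Hence $G(\sqrt R)\le C$.

Consequently there is an $r\in[R^{1/4},\sqrt R/2]$ with $b:=G(2r)-G(r)\le C/\log R$. By (\ref{eqann}) and H\"older's inequality on $B_{2r}\setminus B_r$,
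\[
G(1)\le G(r)\le C(b+b^\kappa)\to0 .\qedhere
\]
\end{proof}

\begin{rem}
The theorem applies to minimizers of any integrand $F(x,u,\nabla u)$ comparable to $e(u)$. For $n=p=2$, it covers $|\nabla u|^2+h(x)W(u)$ with any analytic well and any measurable $h$ between two positive constants. For $m=1$ and $W$ comparable to $|y-a|^\gamma$ with $p<\gamma<p^*$, it recovers the result of \cite{dfv}.
\end{rem}

\subsection{The supercritical wells}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{thm}\label{thmD}
Let $m=1$, $1<p<n$ and $\gamma>p^*$. Let $W\ge0$ be continuous and comparable to $(1+y)^\gamma$ on $[-1,1/2]$, for instance $W(y)=|1-y^2|^\gamma$. Then
\[
u(x)=-1+\langle x\rangle^{-\alpha},\qquad\alpha=\frac p{\gamma-p},
\]
is a $Q$-minimizer in $\R^n$ for some $Q$. Since $u(0)=0$ and $u\to-1$ at infinity, the density estimate fails at $a=-1$ for $Q$-minimizers.
\end{thm}

\begin{proof}
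Let $\beta=\alpha\gamma=p(\alpha+1)$. The assumption $\gamma>p^*$ means that $\beta<n$. We have $e(u)\le C\langle x\rangle^{-\beta}$.

Let $A$ be open and bounded, and let $v\in u+W^{1,p}_0(A)$, extended by $u$ outside $A$. Put
\[
\zeta=\langle x\rangle^\alpha(v+1),\qquad\phi=\min\{1,2|\zeta-1|\},\qquad A'=A\cap\{|\zeta-1|<1/2\}.
\]
On $A'$ we have $-1<v\le1/2$ and $W(v)\ge c\langle x\rangle^{-\beta}$. The function $\phi$ vanishes outside $A$ and equals $1$ on $A\setminus A'$. Moreover,
\[
|\nabla\phi|\le C\big(\langle x\rangle^\alpha|\nabla v|+\langle x\rangle^{-1}\big)\mathbf 1_{A'} .
\]
Since $\operatorname{div}(x\langle x\rangle^{-\beta})\ge(n-\beta)\langle x\rangle^{-\beta}$, integration by parts gives
\[
(n-\beta)\int_{A\setminus A'}\langle x\rangle^{-\beta}\le\int_{\R^n}|\nabla\phi|\langle x\rangle^{1-\beta}\le C\int_{A'}\big\{|\nabla v|\langle x\rangle^{\alpha+1-\beta}+\langle x\rangle^{-\beta}\big\}.
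\]
As $\alpha+1-\beta=-\beta(p-1)/p$, Young's inequality now yields
\[
J(u,A)\le C\int_A\langle x\rangle^{-\beta}\le C\int_{A'}\big\{|\nabla v|^p+\langle x\rangle^{-\beta}\big\}\le CJ(v,A),
\]
with $C$ independent of $A$ and $v$.
\end{proof}

\begin{rem}
Theorems \ref{thmC} and \ref{thmD} answer the question of \cite{dfv}: condition (\ref{eqDFV}) can be relaxed to the non-strict inequality, and no further. In particular, the results of \cite{sz} and Theorem \ref{thmB} do not extend to quasiminimizers.
\end{rem}

\end{document}
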